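\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\XG}{X^{\mathrm{Gin}}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pd}{\mathsf d}
\newcommand{\pe}{\mathsf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
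\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\title[Optimal rate at the non-Hermitian edge]{Optimal rate and curvature correction at the spectral edge of non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $N\times N$ matrix with real or complex i.i.d.\ entries and let $A$ be a bounded deterministic matrix. We show that at a sharp edge of the spectrum of $A+X$ the local correlation functions approach their Ginibre limits at the rate $N^{-1/2+o(1)}$. This exponent is optimal. In the complex case we compute the term of order $N^{-1/2}$, with an error $N^{-1+o(1)}$. It does not depend on the law of the entries, and it is determined by the curvature of the edge and the gradient of the limiting density.
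\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X$ be an $N\times N$ matrix with centered i.i.d.\ entries of variance $1/N$, and let $A$ be a bounded deterministic matrix. At a typical boundary point of its support, called a \emph{sharp edge}, the limiting eigenvalue density of $A+X$ has a jump \cite{EJ}. Campbell, Cipolloni, Erd\H os and Ji \cite{CCEJ} proved that the local correlation functions at such a point agree with those of the Ginibre ensemble up to an error $O(N^{-c})$, with a small unspecified $c>0$.

We determine the size of this error. Theorem~\ref{thm:C} gives, in the complex case, a two-term expansion
\[
p_k^{(N)}=p_k+N^{-1/2}\big(\kappa\,\dot p_k+\mathcal L_\alpha p_k\big)+O(N^{-1+o(1)})
\]
against smooth test functions. The second term is again universal. It depends on the model only through two numbers: the geodesic curvature $\kappa$ of the edge in the metric defined by the limiting density, and a multiple $\alpha$ of the gradient of that density. Theorem~\ref{thm:R} gives the optimal exponent $1/2$ in the real case, uniformly in the distance of the base point from the real axis. The entries may be discrete and $A$ need not be normal. We also do not use the hypothesis of \cite{CCEJ} that the base point is connected to infinity through non-critical points.

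\subsection{History and related results}
For $A=0$, edge universality was obtained under four matching moments by Tao and Vu \cite{TV15}, and without this condition by Cipolloni, Erd\H os and Schr\"oder \cite{CES}. The real limit was computed in \cite{BS}. Liu and Zhang treated complex Gaussian $X$ with deformations of finite rank, with error $O(N^{-1/4})$ \cite{LZ1}, and with certain normal deformations \cite{LZ2}. The closest work to ours is \cite{CCEJ}, whose local law we use as an input. Critical edges were studied in \cite{CEJ} and are not considered here.

In the random normal matrix model, Lee and Riser \cite{LR} found that the first correction to the edge density on an ellipse is proportional to its curvature. Ameur \cite{Am} gave a formula for more general potentials. Those models are determinantal, and no such structure is available for $A+X$. Rates of convergence at the Hermitian edge were obtained in \cite{Bo,SX}.

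\subsection{About the proofs}
For Gaussian $X$ we start from an exact formula for the intensity of invariant subspaces. It is a version of the partial Schur decomposition of \cite{EKS94,MO,DY,Os}, combined with the duality for characteristic polynomials of \cite{LZ1}. Four traces of $A$ enter at order $N^{-1/2}$, and two integrations by parts reduce them to $\kappa$ and $\alpha$. Real eigenvalues are counted with signs, an idea taken from \cite{TZ,Os}.

The main difficulty is the passage to general entries. Near the edge, the least singular value of $A+X-z$ has size $N^{-3/4}$. To reach our precision, Girko's formula must be controlled down to the scale $N^{-5/4}$, whereas the usual Green function comparison fails below $N^{-1}$ even when three moments match. We therefore interpolate through matrices with a Gaussian component and write each entry derivative as a sum of two directional derivatives. The first barely moves the small singular values. The second has a short direction vector and is removed by Gaussian integration by parts. This must be done for several $z$ at once, and their singular vectors may be almost linearly dependent. A repeated choice of bases of maximal volume, the barycentric spanners of \cite{AK}, provides the splitting without any non-degeneracy estimate.

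\subsection{Notation}
We set $\ve=N^{-1/2}$ and $\eta_*=N^{-3/4}$, and we put $\beta=1$ if $\F=\R$ and $\beta=2$ if $\F=\C$. For a square matrix $B$, we write $\br B$ for the normalized trace, $s_{\min}(B)$ for the least singular value, and $\widehat B=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$ for the Hermitization. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. An event has \emph{very high probability} if its complement has negligible probability. We write $a\prec b$ or $a=O_\prec(b)$ if, for every $\xi>0$, $|a|\le N^\xi b$ with very high probability.

In Sections~\ref{sec:C}--\ref{sec:GFT} an arbitrarily small $\xi>0$ is fixed, and $\tO(b)$ means $O(N^{C\xi}b)$ with $C$ independent of $\xi$.

\section{Model and Main Results}

\begin{defn}
An \emph{IID matrix} $X\in\F^{N\times N}$ has independent entries distributed as $\chi/\sqrt N$. Here $\chi$ is a fixed random variable with all moments finite, $\E\chi=0$, $\E|\chi|^2=1$, and $\E\chi^2=0$ if $\F=\C$. For Gaussian $\chi$ we write $\XG$.
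\end{defn}

For $A\in\F^{N\times N}$ and a base point $z_0\in\C$, both possibly depending on $N$, put
\[
R(z)=(A-z)^{-1},\quad R=R(z_0),\quad f(z)=\br{R(z)R(z)^*},\quad I_3=\br{R^2R^*},\quad I_4=\br{(RR^*)^2}.
\]

\begin{assump}[Sharp edge]\label{ass}
We have $f(z_0)=1$, and $\|A\|,\|R\|,|I_3|^{-1}\le C_0$ for a constant $C_0$.
\end{assump}

Note that $I_3=\partial_zf(z_0)$ and $I_4\sim1$. As in \cite{CCEJ}, the eigenvalues $\sigma_j$ of a matrix $Y$ are rescaled with $\gamma=-I_3/\sqrt{I_4}$. For $F\in C_c^\infty(\C^k)$ define
\[
\Phi_F(Y)=\sum_{j_1,\dots,j_k\text{ distinct}}F(w_{j_1},\dots,w_{j_k}),\qquad w_j=\sqrt N\gamma(\sigma_j-z_0).
\]
Thus $\E\Phi_F(A+X)$ is the integral of $F$ against the rescaled $k$-point correlation function $p_k^{(N)}$.

\subsection{The complex case}
Introduce
\[
\pa=\frac{\br{R^3R^*}\sqrt{I_4}}{I_3^2},\qquad
\pb=\frac{\br{R^2R^{*2}}\sqrt{I_4}}{|I_3|^2},\qquad
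\pd=\frac{\br{R^2R^*RR^*}}{I_3\sqrt{I_4}},\qquad
\pe=\frac{\br{(RR^*)^3}}{I_4^{3/2}},
\]
\[
\kappa=6\re\pd-3\pb-2\pe\in\R,\qquad \alpha=\pa+\pb-2\pd-\bar\pd+\pe\in\C .
\]
For $A=0$ and $z_0=1$ we have $\pa=\pb=\pd=\pe=1$, so $\kappa=1$ and $\alpha=0$. Let
\[
K_t(w,u)=\frac{e^{w\bar u-|w|^2/2-|u|^2/2}}{\pi}\left[\frac12\erfc\Big(\frac{w+\bar u}{\sqrt2}\Big)+t\,\frac{w^2-w\bar u+\bar u^2-1}{3\sqrt{2\pi}}\,e^{-(w+\bar u)^2/2}\right],
\]
and set
\[
p_k=\det[K_0(w_i,w_j)]_{i,j\le k},\quad \dot p_k=\partial_t\det[K_t(w_i,w_j)]_{i,j\le k}\Big|_{t=0},\quad
\mathcal L_\alpha p=-2\re\Big[\alpha\sum_i\partial_{w_i}(w_i^2p)\Big].
\]

\begin{thm}[Two-term expansion]\label{thm:C}
Let $\F=\C$ and let Assumption~\ref{ass} hold. For all $k\in\mathbb N$, $F\in C_c^\infty(\C^k)$ and $\xi>0$,
\[
\E\Phi_F(A+X)=\int_{\C^k}F\Big(p_k+\frac{\kappa\,\dot p_k+\mathcal L_\alpha p_k}{\sqrt N}\Big)\dd^{2k}\boldsymbol w+O(N^{-1+\xi}).
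\]
The implicit constant depends only on $k,F,\xi,C_0$ and the law of $\chi$.
\end{thm}

\begin{rem}[Geometry]\label{rem:geom}
Let $\rho$ be the limiting density, that is, the density of the Brown measure of $A$ plus a free circular element. In the coordinate $\zeta=\gamma(z-z_0)-\alpha\gamma^2(z-z_0)^2$, this measure has density $1/\pi+O(|\zeta|^2)$ on its support, and the edge is the curve $\re\zeta=-\frac\kappa2(\im\zeta)^2+O(|\zeta|^3)$; see Remark~\ref{rem:geomproof}. So $\kappa$ is the geodesic curvature of the edge in the metric $\pi\rho|\dd z|^2$. The term $\mathcal L_\alpha p_k$ only accounts for the change of coordinate. The points $\sqrt N\zeta(\sigma_j)$ have the correlation functions $\det K_{\kappa/\sqrt N}$, up to $O(N^{-1+\xi})$.
\end{rem}

\subsection{The real case}
Let $p_k^\R$ be the limiting $k$-point correlation measure of all eigenvalues of $\sqrt N(\XG-1)$ for $\F=\R$; see \cite{BS}. Replacing $(A,X,z_0)$ by $(-A,-X,-z_0)$ changes the sign of $\gamma$ and fixes every $w_j$. Hence it is no restriction to assume $\re\gamma\ge0$.

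\begin{thm}[Optimal exponent]\label{thm:R}
Let $\F=\R$, let Assumption~\ref{ass} hold with $\re\gamma\geq0$, and set $h=\sqrt N|\gamma|\im z_0$. For all $k\in\mathbb N$, $F\in C_c^\infty(\C^k)$ and $\xi>0$,
\[
\E\Phi_F(A+X)=\int F(w_1-\ii h,\dots,w_k-\ii h)\,\dd p_k^\R(\boldsymbol w)+O(N^{-1/2+\xi}),
\]
with the same uniformity as in Theorem~\ref{thm:C}.
\end{thm}

\begin{rem}[Optimality and scope]
As $\re w\to-\infty$, the function $\kappa\dot p_1+\mathcal L_\alpha p_1$ equals $-\frac4\pi\re(\alpha w)+o(1)$. It therefore vanishes identically only if $\alpha=\kappa=0$, and the complex rate is exactly $N^{-1/2}$ whenever $|\alpha|+|\kappa|\gtrsim1$. For real $\XG$, the non-real eigenvalues of $\sqrt N(\XG-1)$ have density
\[
\sqrt{2/\pi}\,|y|e^{2y^2}\erfc(\sqrt2|y|)\,\frac{\Gamma(N-1,|\sqrt N+w|^2)}{\Gamma(N-1)},\qquad w=x+\ii y,
\]
by \cite{Ed}. The last ratio has the correction $\ve(x^2-3y^2-4)e^{-2x^2}/(3\sqrt{2\pi})$, so the exponent in Theorem~\ref{thm:R} cannot be improved.

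In the real case we do not remove the factor $N^\xi$ or identify the second term. Also, the definition of $X$ in \cite{CCEJ} allows the entries to have different laws, while we use that they are identically distributed.
\end{rem}

\section{Preliminaries}

For a matrix $Y$, $z\in\C$ and $\eta\ge0$ we write
\[
H^z=\widehat{Y-z},\qquad G^z(\eta)=(H^z-\ii\eta)^{-1},\qquad \ell^z(\eta)=\log\frac{\det(|Y-z|^2+\eta^2)}{|\det(A-z)|^2}.
\]
We use three known results. In (i) and (iii) the law of $\chi$ may depend on $N$, provided its moments are uniformly bounded.

\begin{thm}\label{thm:in}
Let Assumption~\ref{ass} hold.

\emph{(i) \cite[Theorem 3.3, Lemma 3.4]{CCEJ}.} Let $Y=A+X$ and $M=(\widehat{A-z}-\ii v)^{-1}$, where $v>\eta$ solves $v=\eta+\im\br M$. Uniformly for $|z-z_0|\le c$ and $N^{-1}\le\eta\le N^{100}$,
\[
\br{G^z(\eta)-M}\prec\frac1{N\eta},\qquad (G^z(\eta)-M)_{xy}\prec\sqrt{\frac v{N\eta}}+\frac1{N\eta}.
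\]
Moreover, $v\lesssim|z-z_0|^{1/2}+\eta^{1/3}$ for $\eta\le c$.

\emph{(ii) \cite[Theorem 2.1]{TV08}.} For every $D$ there is $D'$ such that $\P(s_{\min}(A+X-z)\le N^{-D'})\lesssim N^{-D}$, uniformly for bounded $z$.

\emph{(iii) \cite[Theorem 2.1, Corollary 2.3]{EKS}.} Let $Y=A+\sqrt tX$ with $0\le t\le1$, let $z$ be bounded, and let $m^z$ be the Stieltjes transform of the self-consistent density of states of $H^z$. Fix $c>0$. With very high probability, $H^z$ has no eigenvalue at distance at least $c$ from the support of this density. For bounded $E$ at such a distance, $\br{(H^z-E)^{-1}}-m^z(E)\prec N^{-1}$.
\end{thm}

Put $r_{xy}=|(\widehat{A-z_0})^{-1}_{xy}|$. Then $r_{xx}=0$ and $\sum_yr_{xy}^2\lesssim1$.

\begin{lem}\label{lem:ll}
Let $Y=A+\sqrt{1-u}\,X$ with $0\le u\le\ve$ and $X$ as in Theorem~\ref{thm:in}(i). For $|z-z_0|\lesssim\ve$, the matrix $G=G^z(\eta_*)$ satisfies
\begin{equation}\label{eq:ll}
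|G_{xy}|\prec N^{-1/4}+r_{xy},\qquad \|\eta_*Ge_x\|\prec N^{-1/2},\qquad \|\eta_*G\|_{\rm HS}\prec1 .
\end{equation}
If $u=0$ and the law of $\chi$ is fixed, then also $\ell^z(0)\prec1$.
\end{lem}

\begin{proof}
Since $|I_3|\gtrsim1$, the equation $f=1/(1-u)$ has a solution within $O(\ve)$ of $z_0$. So Theorem~\ref{thm:in}(i) applies to $Y/\sqrt{1-u}$, with $v\lesssim N^{-1/4}$. This gives the first bound, and the other two follow from $\eta_*G^*G=\im G$.

We have $\partial_\eta\ell^z=2N\im\br{G^z}$. The function $N\br{\log(1+v^2R(z)R(z)^*)}-N(v-\eta)^2$ has derivative $2N\im\br M$ and the same behaviour as $\ell^z$ at $\eta=\infty$. At $\eta_*$ it equals $Nv^2(f(z)-1)+O(1)=O(1)$. Integrating the averaged local law gives $\ell^z(\eta_*)\prec1$. Finally, $0\le\ell^z(\eta_*)-\ell^z(0)\lesssim\|\eta_*G\|_{\rm HS}^2\log N$ whenever $s_{\min}(Y-z)\ge N^{-D'}$.
\end{proof}

With $z_i=z_0+\ve w_i/\gamma$, Girko's formula in $k$ variables reads
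\begin{equation}\label{eq:girko}
\sum_{j_1,\dots,j_k}F(w_{j_1},\dots,w_{j_k})=\frac1{(4\pi)^k}\int(\Delta_1\cdots\Delta_kF)(\boldsymbol w)\prod_{i=1}^k\ell^{z_i}(0)\,\dd^{2k}\boldsymbol w .
\end{equation}
By inclusion--exclusion, $\Phi_F$ is a finite combination of such sums. Local integrals of powers of $|\ell^z(0)|$ in the variable $w$ have polynomially bounded expectation. Hence, by Cauchy--Schwarz, the events $|\ell^{z_i}(0)|\gtrsim N^\xi$ contribute negligibly to the expectation of \eqref{eq:girko}. In particular $\E\Phi_F(A+X)\prec1$.

\begin{lem}\label{lem:gap}
Let $B=A+\sqrt tX$, where $0\le t\le 1$, $|z|+\|R(z)\|\lesssim1$ and $tf(z)\le1-c$. Then $\|B\|+\|(B-z)^{-1}\|\lesssim1$ with very high probability. The traces appearing in $f,I_3,I_4,\pa,\pb,\pd,\pe$, computed for $(B,z)$, are within $O_\prec(N^{-1})$ of deterministic values that do not depend on the law of $\chi$. The values for $f$ and $I_3$ are $f/(1-tf)$ and its $z$-derivative.
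\end{lem}

\begin{proof}
The Dyson equation is $m=\br{(\widehat{A-z}-E-tm)^{-1}}$. It is stable at $E=m=0$ because $tf\le1-c$. By the implicit function theorem it has a real analytic solution in a fixed neighbourhood, with $\partial_Em(0)=f/(1-tf)>0$. This solution has positive imaginary part for $\im E>0$, so it is $m^z$, and the density of states has a gap around $0$. (For $\F=\R$ the self-energy operator has an additional part of norm $O(1/N)$. The same argument applies to the matrix equation, and $m^z$ changes by $O(1/N)$.)

Theorem~\ref{thm:in}(iii) now gives the norm bounds. Together with a grid argument, it shows that $\br{(H^z-E)^{-1}}-m^z(E)$ is $O_\prec(N^{-1})$ on a fixed ball of $(z,E)\in\C\times\R$. All derivatives of this difference are bounded there, so by interpolation they are $O_\prec(N^{-1})$ at the center. The listed traces are multiples of such derivatives.
\end{proof}

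\section{Proof of Theorems~\ref{thm:C} and~\ref{thm:R}}

For $0\le s\le\frac14$ let $\pi_s=(1-s)^{-3/2}-1$. Obtain $Z_s$ from $X$ by multiplying the entries independently by $1$, $2$ or $0$, with probabilities $1-\pi_s$, $\pi_s/4$ and $3\pi_s/4$. With an independent $\XG$, set
\[
X_s=\sqrt{1-s}\,Z_s+\sqrt s\,\XG,\qquad Y_s=A+X_s .
\]
Then $X_0=X$, and the moments of order at most three of the entries of $X_s$ do not depend on $s$. The theorems rest on two propositions.

\begin{prop}\label{prop:G}
Theorems~\ref{thm:C} and~\ref{thm:R} hold for $X=\XG$, uniformly for $F$ in bounded subsets of $C_c^\infty$. In the real case it suffices that $\re\gamma\ge-|\gamma|/2$.
\end{prop}

\begin{prop}\label{prop:GFT}
We have $\E\Phi_F(Y_0)-\E\Phi_F(Y_{1/4})\prec N^{-\beta/2}$.
\end{prop}

We also need a standard cumulant expansion. Regard an entry $x_s$ of $X_s$ as a vector in $\R^\beta$, with cumulants $\mathfrak c_\nu(s)$. Note that $|\dot{\mathfrak c}_\nu|\lesssim N^{-|\nu|/2}$.

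\begin{lem}\label{lem:cum}
Let $\Psi$ be smooth, with each derivative bounded by a power of $N$. Suppose that for each $L$, with very high probability, the $L$-th derivatives of $\Psi$ in any one entry are $O(N^{L/3})$ as this entry of $X_s$ ranges over $|x|\le N^{-2/5}$. Then for every $D$ there is $L$ such that
\[
\frac{\dd}{\dd s}\E\Psi=\sum_{a,b}\sum_{|\nu|<L}\frac{\dot{\mathfrak c}_\nu}{\nu!}\,\E\,\partial_{ab}^\nu\Psi+O(N^{-D}).
\]
The same holds for the interpolation that takes each entry from one of two IID matrices with probabilities $s$ and $1-s$.
\end{lem}

\begin{proof}
For a polynomial $g$ we have $\frac{\dd}{\dd s}\E g(x_s)=\sum_\nu\dot{\mathfrak c}_\nu\E\partial^\nu g(x_s)/\nu!$, by differentiating the moment generating series. Apply this to the Taylor polynomial of degree $L-1$ of $\Psi$ in one entry. If $g$ is the Taylor remainder, both sides (with $|\nu|<L$) are $O(N^{-L/2+L/3})$ in expectation. For the left side, note that it is a combination of expectations of $g$, $(Z_s)_{ab}\cdot\nabla g$ and $N^{-1}\Delta g$.
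\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:R}]
For an IID matrix $Z$ put $B=A+\frac{\sqrt3}2Z$ and $Y=B+\frac12\XG$. If $Z=Z_{1/4}$, then $Y=Y_{1/4}$. If $Z$ is Gaussian, then $Y$ has the law of $A+\XG$. By the two propositions, it suffices to show that $\E\Phi_F(Y)$ is independent of the law of $Z$ up to $O_\prec(N^{-\beta/2})$.

Let $f_B$ be the function $f$ for $B$. Lemma~\ref{lem:gap} gives $\mathfrak f:=f_B(z_0)-4\prec N^{-1}$ and $\partial_zf_B(z_0)=16I_3+O_\prec(N^{-1})$. Hence $f_B(z_B)=4$ at a point
\[
z_B=z_0-\frac{\mathfrak f}{32I_3}+O_\prec(N^{-2}).
\]
With very high probability $(2B,2z_B)$ satisfies Assumption~\ref{ass}. Its parameters $\gamma,\kappa,\alpha$ are within $O_\prec(N^{-1})$ of deterministic values that do not depend on the law of $Z$, and the first of these values is a positive multiple of $\gamma$.

Apply Proposition~\ref{prop:G} to $2Y=2B+\XG$ conditionally on $Z$, and Taylor expand the test function in the shift and the dilation. In the real case this is legitimate because the limiting measure has local mass $O_\prec(1)$, by Proposition~\ref{prop:G} and the bound after \eqref{eq:girko}. We obtain
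\[
\E[\Phi_F(Y)\mid Z]=h_0+h_1\sqrt N\,\mathfrak f+O_\prec(N^{-\beta/2}),
\]
where $h_0,h_1\prec1$ are deterministic and independent of the law of $Z$. This settles the real case.

In the complex case it remains to show that $\E\mathfrak f$ is independent of the law of $Z$ up to $O(N^{-3/2})$. Replace $f_B(z_0)$ by $\br{\varphi(|B-z_0|^2)}$, where $\varphi\in C_c^\infty(0,\infty)$ equals $1/x$ on a large interval, and use the second interpolation of Lemma~\ref{lem:cum}. Write $\mathsf R=(B-z_0)^{-1}$. With very high probability, $N\partial_{ab}^p\bar\partial_{ab}^q\mathfrak f$ is a constant multiple of
\[
\mathsf R_{ba}^{p-1}\,\overline{\mathsf R_{ba}}^{\,q-1}(\mathsf R^*\mathsf R)_{aa}(\mathsf R\mathsf R^*)_{bb}\quad(p,q\ge1),\qquad \mathsf R_{ba}^{p-1}(\mathsf R\mathsf R^*\mathsf R)_{ba}\quad(q=0),
\]
and the case $p=0$ is conjugate. Since $\|\mathsf R\|\lesssim1$, the sum over $a,b$ is $O(N)$ whenever $p+q\ge3$. So the cumulants of order $l\ge3$ contribute $O(N^{-l/2})$, as required.
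\end{proof}

\section{Proof of Proposition~\ref{prop:G}, the complex case}\label{sec:C}

In this section and the next, $Y=A+\XG$. The symbols $c_m,c_k$ denote constants independent of $N,A,z_0$.

\subsection{General framework}
This subsection covers both symmetry classes. In the real case write $z_0=x_0+\ii y$. By complex conjugation we may assume $y\ge0$. Since $\im\gamma=O(y)$ and $\re\gamma\ge-|\gamma|/2$, we have $\omega:=\gamma/|\gamma|=1+O(y)$. Put
\[
\vartheta=\br{R^*\bar RR}=-|I_3|+O(y),\qquad \theta=1-\br{RR\tp}=-2\ii y\bar\vartheta .
\]
We have $\re\theta=\frac12\br{|R-\bar R|^2}\gtrsim y^2$. Therefore $|\vartheta|\sim1$ for all $y$.

Let $\phi$ be a bounded function of the eigenvalues $z_1,\dots,z_m$ of $J\in\F^{m\times m}$. We assume that on its support each $z_i$ is within $O(\ve)$ of $z_0$. For $\F=\R$ we also allow $z_i$ to be within $O(\ve)$ of $\bar z_0$ or, if $y\lesssim\ve$, to lie in $[x_0,x_0+c]$. Here $c$ is so small that $f$ decreases at a rate $\sim1$ on this interval. In all cases $f(z_i)\le1+C\ve$, and $R_i:=R(z_i)$ is bounded.

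Write $\{x\}_1=x$ and $\{x\}_2=|x|^2$. For an isometry $V\in\F^{N\times m}$ with range $\cV$, let $Y'$ be the compression of $Y$ to $\cV^\perp$, and put
\[
\cW(V)=\E\Big\{\prod_{i=1}^m\frac{\det(Y'-z_i)}{\det(A-z_i)}\Big\}_\beta .
\]
If $\cV$ is invariant under $Y$, and $Y|_\cV$ has eigenvalues $z_i$, we denote by $\sgn\cV$ the sign of the quantity under the expectation.

\begin{lem}\label{lem:KR}
Let $\Gamma\in\F^{N\times m}$ have independent Gaussian entries of variance $1/N$, and let $V$ solve $AV-VJ=\Gamma$. Summing over the $m$-dimensional invariant subspaces $\cV\subset\F^N$ of $Y$, we have
\begin{equation}\label{eq:KR}
\E\sum_\cV\sgn(\cV)\,\phi(Y|_\cV)=c_m\int\phi(J)\,\E\big[\delta(V^*V-1)\,\cW(V)\big]\,\dd J .
\end{equation}
\end{lem}

\begin{proof}
Invariant subspaces are the zeros of the section $\cV\mapsto\Pi_{\cV^\perp}Y|_\cV$ over the Grassmannian. At a zero with $YV=VJ$, its derivative is $U\mapsto Y'U-UJ$, with real determinant $\{\prod_i\det(Y'-z_i)\}_\beta$. For fixed $V$, the matrix $Y'$ is independent of $YV$. The density of $YV$ at $VJ$ is the density of $\Gamma$ at $AV-VJ$. This in turn is the density of the random solution $V$ divided by $\prod_i|\det(A-z_i)|^\beta$. Finally, the volume on the Grassmannian is the image of $c_m\delta(V^*V-1)\dd V$. The Kac--Rice formula gives the claim.
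\end{proof}

If $V^*R_iV$ is invertible, the compression of $A-z_i$ to $\cV^\perp$ has determinant $\det(A-z_i)\det V^*R_iV$ and inverse $R_i'=R_i-R_iV(V^*R_iV)^{-1}V^*R_i$. The duality formula of \cite[Section 2.2]{LZ1} then states that
\begin{equation}\label{eq:dual}
\cW(V)=\Big\{\prod_i\det V^*R_iV\Big\}_\beta\,\cF(\mathbf R'),\qquad \cF(\mathbf R)=\E_Q\det(1+\mathbf RQ\mathbf R^\dagger Q^*)^{\beta/2}.
\end{equation}
Here $\mathbf R=\bigoplus_iR_i$, $\mathbf R'=\bigoplus_iR'_i$, and $Q$ is an $m\times m$ complex Gaussian matrix with entries of variance $1/N$, acting on the index $i$. For $\beta=2$, $\dagger$ is the adjoint. For $\beta=1$, $\dagger$ is the transpose, $Q$ is antisymmetric, and the square root is the Pfaffian polynomial equal to $1$ at $Q=0$.

We use $|\det(1+BB')|^2\le\det(1+BB^*)\det(1+B'^*B')$, the inequality $\log(1+x)\le x-c\min(x,x^2)$, and $f(z_i)\le1+C\ve$. They give
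\begin{equation}\label{eq:Qtail}
|\det(1+\mathbf RQ\mathbf R^\dagger Q^*)|\,e^{-N\Tr QQ^*}\le\exp\Big(C\sqrt N\|Q\|^2-cN\min(\|Q\|^2,\|Q\|^4)\Big).
\end{equation}
This persists under perturbations of the $R_i$ of bounded rank and norm. It follows that $|\cW(V)|\le N^C$ for \emph{every} isometry $V$. Indeed, $\prod_i\det(Y'-z_i)$ is the leading coefficient in $t$ of $\prod_i\det(Y+tVV^*-z_i)$. Use Cauchy's formula on a small circle, and apply the duality and \eqref{eq:Qtail} to $A+tVV^*$.

For any centered Gaussian $V$ with covariance $\sim1/N$ and any self-adjoint $P\in\F^{m\times m}$, diagonalizing the quadratic form gives
\begin{equation}\label{eq:Ptail}
\big|\E e^{\ii N\Tr PV^*V}\big|\le(1+c\|P\|^2)^{-N/4}.
\end{equation}
In particular, the density of $V^*V$ is at most $N^C$.

\begin{lem}[Localization]\label{lem:loc}
Up to a negligible error, we may restrict \eqref{eq:KR} to those $J$ whose complex Schur form $\diag(z_i)+T$ has $T=\tO(\ve)$ and $\operatorname{dist}(z_i,\{z_0,\bar z_0\})=\tO(\ve)$. For any finite list of bounded matrices $B$, we may further assume that, in the Schur basis,
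\begin{equation}\label{eq:typ}
V^*BV=\diag\big(\br{R_i^*BR_i}\big)+\tO(\ve).
\end{equation}
The same holds with $\cW$ replaced by any function bounded by $N^C$.
\end{lem}

\begin{proof}
If $\|J\|$ exceeds a large constant, then $\|AV-VJ\|\ge\|J\|/2$ for isometries $V$. So $\E\delta(V^*V-1)\le e^{CN-cN\|J\|^2}$, and such $J$ may be discarded.

For bounded $J$, the Gaussian $V$ has covariance $\sim1/N$. Let $q$ be a bounded real quadratic form. The weight $e^{\pm\sqrt N(q(V)-\E q)}$ has expectation $O(1)$ and turns $V$ into another such Gaussian. By \eqref{eq:Ptail}, the event $|q(V)-\E q|\ge N^\xi\ve$ therefore contributes negligibly. Taking for $q$ the real and imaginary parts of the entries of $V^*V$, we may assume that $\mathcal M:=\E V^*V=1+\tO(\ve)$.

In the Schur basis the columns of $V$ satisfy $v_j=R_j(\Gamma_j+\sum_{i<j}v_iT_{ij})$. Thus $\mathcal M_{11}=f(z_1)$. Any eigenvalue can be put first, which gives the claim on the $z_i$. If the first $j-1$ columns of $T$ are $\tO(\ve)$, then
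\[
\mathcal M_{ij}=T_{ij}\br{R_i^*R_jR_i}+\tO(\ve),\qquad i<j.
\]
The trace has modulus $|I_3|+o(1)$ or $|\vartheta|+o(1)$. By induction $T=\tO(\ve)$. Taking $q$ from the entries of $V^*BV$ gives \eqref{eq:typ}.
\end{proof}

Put $\tau=\ve/\sqrt{I_4}$. Let $\mathsf J,Q,Q'$ be $m\times m$ matrices of size $\tO(1)$, and let $\mathbf R_{\mathsf J}=(A\otimes1-1\otimes(z_0+\ve\mathsf J/\gamma))^{-1}$. Taylor expansion gives
\begin{equation}\label{eq:S}
\Tr\log(1+\tau\mathbf R_{\mathsf J}Q\mathbf R_{\mathsf J}^*Q')-N\tau\Tr QQ'=(\cS_0+\ve\cS_1)(\mathsf J;Q,Q')+\tO(\ve^2),
\end{equation}
where
\begin{align*}
\cS_0&=-\Tr\big[\mathsf JQQ'+Q\mathsf J^*Q'+\tfrac12(QQ')^2\big],\\
\cS_1&=\Tr\big[\pa\mathsf J^2QQ'+\bar\pa Q\mathsf J^{*2}Q'+\pb\mathsf JQ\mathsf J^*Q'+\pd\mathsf J(QQ')^2+\bar\pd Q\mathsf J^*Q'QQ'+\tfrac\pe3(QQ')^3\big].
\end{align*}
We apply \eqref{eq:S} twice. In \eqref{eq:dual} we replace $Q$ by $\sqrt\tau Q$. In \eqref{eq:KR} we write $\delta(V^*V-1)$ as the integral of $\exp(-\frac{\ii\beta}2N\tau\Tr P(V^*V-1))$ over self-adjoint $P$. By \eqref{eq:Qtail} and \eqref{eq:Ptail}, only $Q,P=\tO(1)$ contribute. Each complex coordinate of $Q$ and each real coordinate of $P$ brings a normalizing factor $N\tau$. There are $\beta m^2$ of them, and
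\begin{equation}\label{eq:norm}
N\tau\cdot|I_3|\cdot\frac{\ve}{|\gamma|}=1 .
\end{equation}

\subsection{The expansion}
Now let $\F=\C$ and $m=k$. The map $V\mapsto AV-VJ$ is $A\otimes1-1\otimes J\tp$, so we set $J\tp=z_0+\ve\mathsf J/\gamma$. By the Schur decomposition we may take $\mathsf J=W+T$, with $W=\diag(w_i)$ and $T$ strictly upper triangular, at the cost of the Jacobian $c_k|\Delta(\boldsymbol w)|^2$. Here $\Delta$ is the Vandermonde determinant. Put $t=\sum_iw_i$ and $\Sigma=\mathsf J+\mathsf J^*$, and define
\[
[g]=c_k|\Delta(\boldsymbol w)|^2\iiint g\;e^{\cS_0(W;Q,Q^*)-\cS_0(\mathsf J;1,\ii P)}\,\dd P\,\dd Q\,\dd T .
\]
The $P$-integral has mass proportional to $e^{-\Tr\Sigma^2/2}=e^{-2\sum(\re w_i)^2-\Tr TT^*}$. Under it, $\ii P$ has the moments of $-\Sigma+\ii P_0$, where $P_0$ is a GUE matrix with entries of variance $1$.

By \eqref{eq:norm}, the prefactors cancel against $\prod_i|\det V^*R_iV|^2\approx|I_3|^{2k^2}$ and the Jacobian of $J\mapsto\mathsf J$. The leading exponent has real part bounded above, so its corrections can be expanded. We obtain
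\begin{equation}\label{eq:exp}
\E\Phi_F(Y)=\int F\,\big[1+\ve(g_1+g_2+g_3+g_4)\big]\dd^{2k}\boldsymbol w+\tO(\ve^2).
\end{equation}
Here $g_1=\cS_1(W;Q,Q^*)$ and $g_2=-\cS_1(\mathsf J;1,\ii P)$ come from \eqref{eq:S}, while $g_3$ and $g_4$ come from the dependence of \eqref{eq:dual} on $V$, as follows.

First, \eqref{eq:typ} for $B=R$, $RR^*R$, $RR^*$ and $R^*R$ gives
\[
\Tr R_i'R_j'^*=\Tr R_iR_j^*+k\sqrt{I_4}\,(\pb-2\re\pd)+\tO(\ve).
\]
Longer traces change by $O(1)$ and carry a factor $\tau^2$. So $g_3=k(\pb-2\re\pd)\Tr QQ^*$.

Second,
\[
\prod_i|\det V^*R_iV|^2=|I_3|^{2k^2}\Big(1+2\re\sum_i\big(I_3^{-1}\Tr V^*R_iV-k\big)+\tO(\ve^2)\Big).
\]
Once this is inserted, Lemma~\ref{lem:loc} lets us drop the restriction \eqref{eq:typ}. The Fourier factor changes the covariance of $V$ to $N^{-1}((\mathbf R_{\mathsf J}\mathbf R_{\mathsf J}^*)^{-1}+\ii\tau P)^{-1}$. With this covariance, $I_3^{-1}\Tr V^*R_iV-k$ has mean $-\ve(\pa(kw_i+t)+\pb\bar t+\pd\Tr\ii P)+\tO(\ve^2)$. The $P$-integral replaces $\Tr\ii P$ by $-t-\bar t$, so we may take
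\[
g_4=-2k\re\big(2\pa t+\pb\bar t-\pd(t+\bar t)\big).
\]

\subsection{Reduction to two parameters}
Set
\[
\hat\pa=\pa-\pd+\frac\pe3,\qquad\hat\pb=\pb-2\re\pd+\frac{2\pe}3=-\frac\kappa3,\qquad\text{so that }\alpha=\hat\pa+\hat\pb .
\]
The $P$-integral replaces $g_2$ by
\[
\Tr\Big[(\pa\mathsf J^2+\bar\pa\mathsf J^{*2}+\pb\mathsf J\mathsf J^*)\Sigma-(\pd\mathsf J+\bar\pd\mathsf J^*)(\Sigma^2-k)+\frac\pe3(\Sigma^3-3k\Sigma)\Big].
\]
We have $\Tr\mathsf J^3=\nu:=\sum_iw_i^3$, and the $T$-average of $\Tr\mathsf J^2\mathsf J^*$ is $\nu':=\sum_iw_i^2\bar w_i+(k-1)t$. Hence
\[
[g_2]=2\re\big(\hat\pa(\nu+\nu')+\hat\pb\nu'+k(\pd-\pe)t\big)\,[1].
\]
Integration by parts along the holomorphic vector fields $WQ\cdot\partial_Q$ and $QQ^*Q\cdot\partial_Q$ gives
\begin{align*}
[\Tr W(QQ^*)^2]&=[kt-\Tr W^2QQ^*-\Tr WQ\bar WQ^*],\\
[\Tr(QQ^*)^3]&=2k[\Tr QQ^*]-2\re[\Tr W(QQ^*)^2].
\end{align*}
Here and below we use that the substitution $Q\mapsto Q^*$ conjugates the weight. Therefore
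\[
[g_1+g_3]=2\re\big(\hat\pa[\Tr W^2QQ^*]\big)+\hat\pb\,[\Tr WQ\bar WQ^*+k\Tr QQ^*]+2k\re\big((\pd-\tfrac\pe3)t\big)[1].
\]
The last terms in the formulas for $[g_2]$ and $[g_1+g_3]$, together with $[g_4]$, add up to $-2k\re((2\hat\pa+\hat\pb)t)[1]$. Direct differentiation gives
\[
\sum_i\partial_{w_i}\big(w_i^2[1]\big)=-\big[\nu+\nu'-2kt+\Tr W^2QQ^*\big].
\]
We conclude that
\begin{equation}\label{eq:two}
[g_1+g_2+g_3+g_4]=\mathcal L_{\hat\pa}[1]+\hat\pb\,q_k,\qquad q_k=\big[2\re(\nu'-kt)+\Tr WQ\bar WQ^*+k\Tr QQ^*\big].
\end{equation}

The functions $[1]$ and $q_k$ do not depend on $A$, so we can identify them at $A=0$, $z_0=1$, where $\hat\pa=-\hat\pb=\frac13$. Up to a conjugation, the rescaled Ginibre kernel is
\[
\frac1\pi e^{w\bar u-|w|^2/2-|u|^2/2}\,\frac{\Gamma(N,N+\sqrt Nx)}{\Gamma(N)},\qquad x=w+\bar u+\ve w\bar u .
\]
By Laplace's method, the ratio equals $\frac12\erfc(x/\sqrt2)+\ve(x^2-1)e^{-x^2/2}/(3\sqrt{2\pi})+O(\ve^2)$, locally uniformly in $x\in\C$. So the kernel is $K_\ve+O(\ve^2)$. Comparison with \eqref{eq:exp} and \eqref{eq:two} yields $[1]=p_k$ and $\dot p_k=\mathcal L_{1/3}p_k-q_k/3$. Thus the right side of \eqref{eq:two} equals $\kappa\dot p_k+\mathcal L_\alpha p_k$. Since $\xi$ is arbitrary, the complex case is proved. \qed

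\begin{rem}\label{rem:geomproof}
We verify Remark~\ref{rem:geom}. Letting $\eta\to0$ in the potential from the proof of Lemma~\ref{lem:ll} gives
\[
\pi\rho=\partial\bar\partial\max_{v\ge0}\big\{\br{\log(1+v^2R(z)R(z)^*)}-v^2\big\}.
\]
Put $u=\gamma(z-z_0)$. Inside the support, the expansion \eqref{eq:S} with $m=1$ shows that the maximum is $\frac12(u+\bar u)^2-(u+\bar u)(2\re(\hat\pa u^2)+\hat\pb|u|^2)$ up to terms of order four. Hence $\pi\rho=|\gamma|^2(1-4\re(\alpha u)+O(|u|^2))$. The edge $f=1$ is the curve $2\re u=2\re(\pa u^2)+\pb|u|^2+O(|u|^3)$. Substituting $\zeta=u-\alpha u^2$ gives both claims.
\end{rem}

\section{Proof of Proposition~\ref{prop:G}, the real case}\label{sec:R}

For a real $m\times m$ matrix $\mathsf J$ with eigenvalues $u_i$, define
\[
\varrho_\infty(\mathsf J)=c_m\,e^{-\Tr(\mathsf J+\mathsf J\tp)^2/4}\,\cF_\infty(\boldsymbol u),\qquad
\cF_\infty(\boldsymbol u)=\int_{Q=-Q\tp}e^{\cS_0(\diag\boldsymbol u;Q,Q^*)/2}\,\dd Q .
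\]
We distinguish two regimes according to whether $h\le N^{C_1\xi}$. The constant $C_1$ is chosen large compared with the exponents hidden in the $\tO$ of Section~\ref{sec:far}, which do not depend on it.

\subsection{Small $h$ regime}
Here $y=\tO(\ve)$. We use the coordinate $u=\sqrt N|\gamma|(z-x_0)$. Since $w=\omega(u-\ii h)$ and $\omega=1+\tO(\ve)$, we may replace $w$ by $u-\ii h$ in the test function.

The function $f$ is even in $\im z$, so $f(x_0)=1+\tO(\ve^2)$. Hence \eqref{eq:S} holds up to $\tO(\ve)$ with $(z_0,\gamma)$ replaced by $(x_0,|\gamma|)$. Put $J=x_0+\ve\mathsf J/|\gamma|$. In the $Q$-integral, the transposition in \eqref{eq:dual} produces the quadratic term $-\frac12\sum_{i,j}(u_i+u_j)|Q_{ij}|^2$. Accordingly, \emph{in the definition of $\cF_\infty$ the matrix $\mathsf J^*$ in $\cS_0$ is read as $\mathsf J\tp$}. The $P$-integral gives $e^{-\Tr(\mathsf J+\mathsf J\tp)^2/4}$. By \eqref{eq:typ} and \eqref{eq:norm},
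\begin{equation}\label{eq:near}
\E\sum_\cV\sgn(\cV)\phi(Y|_\cV)=\int\phi\,\varrho_\infty\,\dd\mathsf J+\tO(\ve).
\end{equation}
We used that $\re u_i\ge-C$, so the exponents have real part bounded above. The integral on the right localizes as in Lemma~\ref{lem:loc}, by the Gaussian factor in $\varrho_\infty$.

It remains to remove the signs. Almost surely the spectrum is simple, and real invariant subspaces correspond to sets of eigenvalues closed under conjugation. Non-real pairs do not affect the sign. Real eigenvalues enter $\Phi_F$ only if $y\lesssim\ve$.

In that case put $x_*=x_0+c$. By Lemma~\ref{lem:gap} and a grid argument, with very high probability $A+\sqrt t\XG-x_*$ is invertible for all $t\in[0,1]$. Then $\det(Y-x_*)/\det(A-x_*)>0$. Let $x_1>x_2>\cdots$ be the real eigenvalues in $[x_0-C\ve,x_*]$, and put $\varsigma_j=(-1)^{j-1}$. A subspace whose real eigenvalues are $x_{j_1}>\dots>x_{j_p}$ has
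\[
\sgn\cV=(-1)^{p(p+1)/2}\varsigma_{j_1}\cdots\varsigma_{j_p}.
\]
Put $j_0=0$ and $s_l=\sum_{j_{l-1}<i<j_l}\varsigma_i$. Then $s_l\in\{0,-\varsigma_{j_{l-1}}\}$ and $\varsigma_{j_l}=-\varsigma_{j_{l-1}}-2s_l$. So $s_l$ has two possible values once $s_1,\dots,s_{l-1}$ are given. By induction on $p$, every function of $(s_1,\dots,s_p)$ is a multilinear polynomial. In particular,
\[
1=\varsigma_{j_1}\cdots\varsigma_{j_p}\,\mathcal P_p(s_1,\dots,s_p)
\]
for a universal multilinear polynomial $\mathcal P_p$.

Insert this identity into $\Phi_F$ and expand the $s_l$. Each term adds at most one eigenvalue from each gap, and carries the product of the signs of all real eigenvalues involved. Thus $\Phi_F$ is a sum of signed statistics \eqref{eq:near} with $m\le2k$. Apart from the cutoff at $x_*$, which is irrelevant after localization, their test functions depend only on $F(\cdot-\ii h)$.

Hence $\E\Phi_F(Y)$ is, up to $\tO(\ve)$, a functional of $F(\cdot-\ii h)$ that does not depend on $A$ or $N$. Taking $A=0$, $z_0=1$ and $N\to\infty$ with a fixed test function identifies this functional with $p_k^\R$.

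\subsection{Large $h$ regime}\label{sec:far}
Now $m=2k$, all signs are positive, and the eigenvalues of $J$ are $z_0+\ve w_i/\gamma$ and their conjugates. By the previous subsection, the target is the integral of the test function against $\varrho_\infty$ at $\boldsymbol u=(\ii h+\boldsymbol w,-\ii h+\bar{\boldsymbol w})$.

Several parameters differ from their values in $\varrho_\infty$ by $O(y)$, which may be much larger than $\ve$. They only affect terms of size $1/h$, however, and $y/h\sim\ve$. We use this in the following form. Suppose that $\int g=\int g'$, $\|g\|_1\lesssim1$, $\|g-g'\|_1\lesssim y$, $\cE'=\tO(1/h)$ and $\cE-\cE'=\tO(\ve)$. Then
\begin{equation}\label{eq:trick}
\int g(1+\cE)-\int g'(1+\cE')=\int(g-g')\cE'+\int g(\cE-\cE')=\tO(\ve).
\end{equation}

\emph{Step 1: the $Q$-integral.} Write the rescaled $Q$ as $\left(\begin{smallmatrix}S&Q_0\\-Q_0\tp&S'\end{smallmatrix}\right)$. For $Q=\tO(1)$, the exponent in $\cF(\mathbf R')$ equals
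\[
-\sum_{i<j}\big(\mu|S_{ij}|^2+\bar\mu|S'_{ij}|^2\big)+\cS_0(W;Q_0,Q_0^*)+\mathcal U+\tO(\ve),\qquad\mu=N\tau\theta=-2\ii h\frac{\bar\vartheta}{|I_3|},
\]
with $\cS_0$ as in \eqref{eq:S} and $W=\diag(w_i)$. Here $\mathcal U$ collects the remaining quadratic and quartic terms containing $S$ or $S'$, and it has bounded coefficients. It is at least quadratic in $(S,S')$, by the invariance under $(S,S')\mapsto(e^{\ii a}S,e^{-\ii a}S')$. The exponent in $\cF_\infty(\boldsymbol u)$ has the same form with $2\ii h$ in place of $\mu=2\ii h(1+O(y))$, and the coefficients of its $\mathcal U$ differ from ours by $O(y)$.

Fix a small $y_0>0$. If $y\ge y_0$, then $\re\mu\gtrsim h$. If $y<y_0$, we multiply $S,\bar S$ by $e^{-\ii\varphi/2}$ and $S',\bar S'$ by $e^{\ii\varphi/2}$, for a small fixed $\varphi>0$. This preserves the integral of a polynomial against a Gaussian, and it replaces $\mu$ by $e^{-\ii\varphi}\mu$, whose real part is $\gtrsim h$.

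Large $Q$ remain negligible after this rotation. Indeed, for unscaled $\|Q\|\le c_1$ and small $c_1,\varphi,y_0$, Taylor expansion bounds the real part of the exponent by $C\sqrt N\|Q\|^2-cN\|Q\|^4$. For $\|Q\|\ge c_1$, the proof of \eqref{eq:Qtail} loses only $N\varphi^2\|Q\|^2$, which is harmless if $\varphi$ is small in terms of $c_1$. In $\cF_\infty$ we make the same rotation for all $y$, using Cauchy's theorem in the radial variables.

Now only $S,S'=\tO(h^{-1/2})$ contribute. There $\mathcal U=\tO(1/h)$, and the two versions of $\mathcal U$ differ by $\tO(y/h)$. Apply \eqref{eq:trick} to the normalized Gaussian weights of $(S,S')$. Their normalizations are proportional to $|\mu|^{-k(k-1)}$ and $(2h)^{-k(k-1)}$. We get $\cF_\infty(\boldsymbol u)=\tO(h^{-k(k-1)})$ and
\begin{equation}\label{eq:far1}
\cF(\mathbf R')=c_m(N\tau)^{m(m-1)/2}\Big|\frac{I_3}\vartheta\Big|^{k(k-1)}\Big(\cF_\infty(\boldsymbol u)+\tO(\ve h^{-k(k-1)})\Big).
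\end{equation}

\emph{Step 2: the $V$-integral.} By Lemma~\ref{lem:loc}, the symmetric part of $J$ is $x_0+\tO(\ve)$, and its antisymmetric part has eigenvalues $\pm\ii y+\tO(\ve)$. After an orthogonal conjugation, the latter is complex linear on $\R^{2k}=\C^k$, with eigenvalues near $\ii y$. In the corresponding unitary basis of $\C^{2k}$,
\[
J=x_0+\frac\ve{|\gamma|}\begin{pmatrix}\ii h+\bar\omega L&K\\\bar K&-\ii h+\omega\bar L\end{pmatrix},\qquad K=K\tp,\quad L,K=\tO(1).
\]
By Weyl's integration formulas for $\mathfrak{so}(2k)$ and $\mathfrak u(k)$, the measure $\dd J$ becomes
\[
c_m(\ve/|\gamma|)^{m^2}\prod_{i<j}(2h+l_i+l_j)^2\,\dd L\,\dd K,
\]
where $l_i$ are the eigenvalues of $(\bar\omega L-\omega L^*)/2\ii$.

In this basis $\Gamma=(\Gamma_0,\bar\Gamma_0)$ with a complex Gaussian $\Gamma_0$, and to leading order $V=(R\Gamma_0,\bar R\bar\Gamma_0)$. First order perturbation shows that the two upper blocks of $\E V^*V-1$ are $-\ve\sqrt{I_4}(L+L^*)$ and $2\ve\vartheta K/|\gamma|$, up to $\tO(\ve^2)$. To leading order the fluctuations of these blocks are uncorrelated. They have the covariance of a GUE matrix and of a complex symmetric Gaussian matrix, with off-diagonal variances $\ve^2I_4$ and $\ve^2I_4'$. Here $I_4'=\br{|R\tp R|^2}=I_4+O(y)$. Fourier inversion with \eqref{eq:Ptail} gives
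\begin{equation}\label{eq:far2}
\E\delta(V^*V-1)=c_m(N\tau)^{m(m+1)/2}\Big(\frac{I_4}{I_4'}\Big)^{k(k+1)/2}\Big(e^{-\frac12\Tr(L+L^*)^2-2\mathsf s^{-2}\Tr KK^*}+\tO(\ve)\Big),
\end{equation}
where $\mathsf s=|\gamma|\sqrt{I_4'}/|\vartheta|$ satisfies $\mathsf s\sim1$ and $\mathsf s=1+O(y)$. By \eqref{eq:typ}, $\prod_i\det V^*R_iV=|I_3\vartheta|^{2k^2}+\tO(\ve)$.

\emph{Step 3: the $J$-integral.} By \eqref{eq:norm}, the prefactors in Steps 1 and 2 multiply to a constant times $\mathsf s^{-k(k+1)}$. So, up to $\tO(\ve)$, the expectation $\E\Phi_F(Y)$ equals
\[
\mathcal I(\omega,\mathsf s)=c_m\int\phi\,\cF_\infty(\boldsymbol u)\prod_{i<j}(2h+l_i+l_j)^2\,e^{-\frac12\Tr(L+L^*)^2}g_{\mathsf s}(K)\,\dd L\,\dd K ,
\]
where $g_{\mathsf s}(K)=\mathsf s^{-k(k+1)}e^{-2\mathsf s^{-2}\Tr KK^*}$ has mass independent of $\mathsf s$. Writing $\varrho_\infty$ in the same coordinates shows that the target is $\mathcal I(1,1)$.

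The numbers $w_i$ are the eigenvalues of $\Lambda=L+\omega K\Xi$, where $\Xi$ is the small solution of the equation for the invariant graph,
\[
2\ii h\,\Xi=\bar K+\omega\bar L\Xi-\bar\omega\Xi L-\Xi K\Xi .
\]
By the contraction principle, $\Xi$ and its derivatives in $L$ and $\omega$ are $\tO(1/h)$. Change variables from $L$ to $\Lambda$. The integrand becomes
\[
(2h)^{k(k-1)}\phi\,\cF_\infty(\boldsymbol u)\,e^{-\frac12\Tr(\Lambda+\Lambda^*)^2}\cdot g_{\mathsf s}(K)\big(1+\cE_\omega(\Lambda,K)\big),\qquad\cE_\omega,\ \partial_\omega\cE_\omega=\tO(1/h).
\]
The factor before the dot is $\tO(1)$ and depends only on $\Lambda$. Since $\Lambda$ has bounded eigenvalues, $\|\Lambda\|\lesssim1+\|\Lambda+\Lambda^*\|$, so the cutoffs at size $N^{C\xi}$ have negligible effect. Now \eqref{eq:trick}, applied to the $K$-integral, gives $\mathcal I(\omega,\mathsf s)=\mathcal I(1,1)+\tO(\ve)$. This completes the proof of Proposition~\ref{prop:G}. \qed

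\section{Proof of Proposition~\ref{prop:GFT}}\label{sec:GFT}

All points $z,z_i$ in this section are within $O(\ve)$ of $z_0$. The main estimate is the following. A direct cumulant expansion would give $\delta^{-4}$ in place of $\delta^{-2}$.

\begin{prop}\label{prop:smooth}
Let $\ve\le\delta\le1$ and let $\Psi(Y)=\phi(\ell^{z_1}(\eta_1),\dots,\ell^{z_q}(\eta_q))$, where $q$ is fixed, $0\le\eta_i\le2\eta_*$, and $\phi$ and each of its derivatives are bounded uniformly in $N$. Suppose that $\|G^{z_i}(\eta_i)\|\le(\delta\eta_*)^{-1}$ on $\supp\Psi$. Then for every $D$, uniformly in $s\in[0,\frac14]$,
\[
\E\Psi(Y_s)-\E\Psi(Y_{1/4})\prec\frac1{N\delta^2}\sup_{s'}\P(Y_{s'}\in\supp\Psi)+N^{-D}.
\]
\end{prop}

\subsection{Three lemmas}
Identify $\F^{N\times N}$ with $\R^{\beta N^2}$, and write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the coordinate norms. For a fixed $n$ put $\mathsf P=(\eta_*G^z(\eta_*))^n$. In this section the exponent in $\tO$ may depend on the number of derivatives taken, but not on $n$.

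\begin{lem}\label{lem:stab}
Let $N^{-1}\le u\le\min(s,\ve)$, and write $Y_s=Y^\circ+\sqrt u\,\XG$ with independent summands. Let $\mathsf P$ and $\mathsf P^\circ$ correspond to $Y_s$ and $Y^\circ$. Then
\[
\|(\mathsf P-\mathsf P^\circ)e_x\|+\|(\mathsf P-\mathsf P^\circ)^*e_x\|\prec\sqrt{u/\ve}\;N^{-1/2}.
\]
\end{lem}

\begin{proof}
Add the Gaussian part as a Brownian motion of duration $u$. The bounds \eqref{eq:ll} hold at every time. With $\mathsf G=\eta_*G$, It\^o's formula gives
\[
\dd\mathsf P=-\eta_*^{-1}\sum_{p+q=n+1}\mathsf G^p\,\dd H\,\mathsf G^q+\eta_*^{-2}\sum_{p+q+r=n+2}\mathsf G^p\,\mathfrak S[\mathsf G^q]\,\mathsf G^r\,\dd t ,
\]
where $p,q,r\ge1$ and $\mathfrak S[B]=\E\,\widehat{\XG}B\widehat{\XG}$. We have $\|\mathfrak S[B]\|\lesssim\max_x|B_{xx}|+\|B\|/N$, so $\|\mathfrak S[\mathsf G^q]\|\prec1/N$. Hence the drift of $\mathsf Pe_x$ is $O_\prec(\ve^{-1}N^{-1/2})$. Its quadratic variation grows at a rate
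\[
O\big(N^{-1}\eta_*^{-2}\|\mathsf G\|_{\rm HS}^2\|\mathsf Ge_x\|^2\big)\prec(\ve N)^{-1}.
\]
The Burkholder--Davis--Gundy inequality in Hilbert space proves the claim. The adjoint is treated in the same way.
\end{proof}

\begin{lem}\label{lem:span}
Let $\mathcal T:\R^M\to\R^d$ be linear. For each coordinate vector $E$ there is $U_E\in\R^M$ with $\mathcal TU_E=\mathcal TE$ and $\|U_E\|_1\le d$, such that $\#\{E:\|U_E\|_2>x\}\le d^2/x^2$ for all $x>0$.
\end{lem}

\begin{proof}
Set $U_E=0$ if $\mathcal TE=0$. Among the other vectors $\mathcal TE$, choose a basis of their span with maximal volume. Remove it and repeat, obtaining layers of size at most $d$. By Cramer's rule, a vector in layer $j$ is a combination of any one of the layers $1,\dots,j$ with coefficients in $[-1,1]$. Let $U_E$ be the average of these $j$ representations. Then $\|U_E\|_1\le d$ and $\|U_E\|_2^2\le d/j$, so $\|U_E\|_2>x$ forces $j<d/x^2$.
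\end{proof}

\begin{lem}\label{lem:der}
Suppose that \eqref{eq:ll} holds with $\tO$ in place of $\prec$. Let $\ve\le\delta\le1$, $1\le\lambda\le1/\delta$, $0\le\eta\le2\eta_*$ and $\|G^z(\eta)\|\le(\delta\eta_*)^{-1}$. For $j\le l$ let $v_j=E_j-U_j$, where the $E_j$ are coordinate vectors of one entry $(a,b)$ and
\[
\|U_j\|_1=\tO(1),\qquad\|U_j\|_2\le\lambda/N,\qquad\|\mathsf P\,\widehat v_j\mathsf P\|_{\rm tr}=\tO(\sqrt{\lambda\delta}/N).
\]
Then $\partial_{v_1}\cdots\partial_{v_l}\ell^z(\eta)=\tO(\mathfrak q^l)$, where
\begin{equation}\label{eq:q}
\mathfrak q^2=\frac{\ve\lambda}\delta+\frac{N^{-1/4}|R_{ba}|}\delta+|R_{ba}|^2\lesssim N^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The derivative is a sum of real parts of traces $\pm\Tr\prod_jG^z(\eta)\widehat v_j$, with the factors in some order. Let $G=G^z(\eta_*)$ and $\zeta=\ii(\eta-\eta_*)$. The resolvent identity gives
\[
G^z(\eta)=G^{\rm reg}+\mathsf P\mathsf T\mathsf P,\qquad G^{\rm reg}=\sum_{p<2n}\zeta^pG^{p+1},\qquad\|\mathsf T\|\le(\delta\eta_*)^{-1}.
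\]
By \eqref{eq:ll}, $G^{\rm reg}_{xy}=\tO(N^{-1/4}+r_{xy})$.

Put $\mathfrak g=N^{-1/4}\sqrt\lambda+|R_{ba}|$. Then $\mathfrak g\lesssim\mathfrak q$ and $N^{-1/4}\mathfrak g/\delta\le\mathfrak q^2$. Let $\mu_j(x)=\sum_y|(\widehat v_j)_{xy}|$. This measure has mass $\tO(1)$, and the part coming from $U_j$ is pointwise $O(\sqrt N\|U_j\|_2)=O(\ve\lambda)$. Since $\sum_yr_{xy}^2\lesssim1$,
\[
\sum_{x,y}\mu_j(x)\mu_{j'}(y)|G^{\rm reg}_{xy}|^2=\tO(\mathfrak g^2).
\]
Regard $|G^{\rm reg}|$ as a Hilbert--Schmidt kernel between the $L^2$ spaces of the measures $|\widehat v_j|$. Cauchy--Schwarz then has two consequences. A trace containing only $G^{\rm reg}$ is $\tO(\mathfrak g^l)$ for $l\ge2$. Moreover, the absolute values of the entries of $\widehat v_1G^{\rm reg}\widehat v_2\cdots G^{\rm reg}\widehat v_p$ sum to $\tO(\mathfrak g^{p-1})$. For $l=1$ we have directly $\Tr G^{\rm reg}\widehat v_1=\tO(N^{-1/4}+|R_{ba}|+\ve\lambda)=\tO(\mathfrak g)$.

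Every other trace is cut by the factors $\mathsf T$ into segments $\mathsf P\widehat v_1G^{\rm reg}\cdots\widehat v_p\mathsf P$. For $p=1$, the trace norm of the segment times $\|\mathsf T\|$ is $\tO(N^{-1/4}\sqrt{\lambda/\delta})=\tO(\mathfrak q)$. For $p\ge2$ we use $\|\mathsf Pe_x\|=\|\mathsf P^*e_x\|=\tO(N^{-1/2})$, and this product is $\tO(N^{-1/4}\delta^{-1}\mathfrak g^{p-1})=\tO(\mathfrak q^p)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smooth}}
Take $n\ge2/\xi$. On the event where \eqref{eq:ll} holds, Lemma~\ref{lem:der} applies on $\supp\Psi$ with $U_j=0$ and $\lambda=1/\delta$. By a resolvent expansion, \eqref{eq:ll} survives a change of one entry by $O(N^{-2/5})$. So Lemma~\ref{lem:cum} applies, and only $|\nu|\ge4$ occur in it. We fix $s$ and estimate $\E\partial_{ab}^\nu\Psi(Y_s)$.

\emph{Step 1: the directions.} Put
\[
u_j=2^{-j}\min(s,\ve),\qquad\lambda_j=\frac{u_j}{\ve\delta}.
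\]
Realize the Gaussian part of $Y_s$ as a Brownian motion, and let $Y^{(j)}$ be the matrix when time $u_j$ remains. For $\lambda_j\geq2$, let $\Pi_i$ be the spectral projection of $\widehat{Y^{(j)}-z_i}$ on $[-N^\xi\eta_*,N^\xi\eta_*]$. By \eqref{eq:ll} it has rank $\tO(1)$ with very high probability.

Apply Lemma~\ref{lem:span} to the map $v\mapsto(\Pi_i\widehat v\,\Pi_i)_{i\le q}$, which gives vectors $U_E^{(j)}$. Call the entry $(a,b)$ \emph{bad at stage $j$} if $\|U_E^{(j)}\|_2>\lambda_j/N$ for one of its coordinate vectors $E$. With very high probability, the fraction of such entries is $\tO(\lambda_j^{-2})$.

Let $\jmath=\jmath_{ab}$ be the first $j$ such that $\lambda_j<2$ or $(a,b)$ is bad at stage $j$. This is a stopping time. If $\jmath=0$, set $U_E=0$ and $\lambda_{ab}=1/\delta$. Otherwise set $U_E=U_E^{(\jmath-1)}$ and $\lambda_{ab}=\lambda_{\jmath-1}$. Summing over the $O(\log N)$ stages, we have with very high probability
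\begin{equation}\label{eq:lambda}
N^{-2}\sum_{a,b}\lambda_{ab}^2=\tO(\mathfrak m_s),\qquad\mathfrak m_s=1+\delta^{-2}\min(1,\lambda_0^{-2}).
\end{equation}
Since $\delta\ge\ve$, we have $\int_0^{1/4}\mathfrak m_s\,\dd s\le1+\delta^{-2}(\delta^2+2\ve\delta)\le4$.

\emph{Step 2: the directions $E-U_E$.} Let $\jmath\ge1$ and $v=E-U_E$. At stage $\jmath-1$ we have $\Pi_i\widehat v\,\Pi_i=0$ and $\|\mathsf P^\circ(1-\Pi_i)\|\le N^{-n\xi}\le N^{-2}$. Hence $\|\mathsf P^\circ\widehat v\,\mathsf P^\circ\|_{\rm tr}=\tO(N^{-2})$. Expand $\widehat v$ in matrix units, and use $\|v\|_1=\tO(1)$ and Lemma~\ref{lem:stab} with $u/\ve=\lambda_{ab}\delta$. With very high probability this gives, at the final matrix $Y_s$,
\[
\|\mathsf P\widehat v\,\mathsf P\|_{\rm tr}=\tO(\sqrt{\lambda_{ab}\delta}/N).
\]
Let $\mathfrak q_{ab}$ be \eqref{eq:q} with $\lambda=\lambda_{ab}$. By Lemma~\ref{lem:der} and the chain rule, any $p\ge0$ derivatives of $\Psi$ in such directions are $\tO(\mathfrak q_{ab}^p)\mathbf 1_{\supp\Psi}$. This also holds if $\jmath=0$.

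\emph{Step 3: the directions $U_E$.} In $\partial_{ab}^\nu$, write each factor as $\partial_{E-U_E}+\partial_{U_E}$, and condition on the past at stage $\jmath$. The vectors $U_E$ are then fixed, and $Y_s-Y^{(\jmath)}$ is a Gaussian matrix with entries of variance $u_\jmath/N$. We integrate all derivatives $\partial_{U_E}$ by parts. If there are $p$ of them, this produces a Hermite polynomial of degree $p$ in Gaussian variables whose standard deviations are at most of order
\[
\|U_E\|_2\sqrt{N/u_\jmath}\lesssim N^{-1/4}\sqrt{\lambda_{ab}/\delta}\le\mathfrak q_{ab}.
\]
The polynomial is therefore $O_\prec(\mathfrak q_{ab}^p)$.

All quantities have polynomially bounded moments, so the exceptional events contribute negligibly. Up to a negligible error, we conclude that
\[
|\E\partial_{ab}^\nu\Psi(Y_s)|\le\tO(1)\,\E\big[\mathfrak q_{ab}^{|\nu|}\,\mathbf 1(Y_s\in\supp\Psi)\big].
\]
For $|\nu|\ge4$ we have $N^{-|\nu|/2}\mathfrak q_{ab}^{|\nu|}\lesssim N^{-2}\mathfrak q_{ab}^4$. By \eqref{eq:q}, \eqref{eq:lambda} and $\sum_{a,b}|R_{ba}|^2\lesssim N$, with very high probability
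\[
N^{-2}\sum_{a,b}\mathfrak q_{ab}^4=\tO\Big(\frac{\mathfrak m_s}{N\delta^2}\Big).
\]
Insert this into Lemma~\ref{lem:cum} and integrate in $s$. Since $\xi$ can be chosen after $D$ and $L$, the proposition follows. \qed

\subsection{Small singular values}
Fix $z_1,\dots,z_k$, and define
\[
\cN_\delta=\sum_{i=1}^k\big(\ell^{z_i}(2\delta\eta_*)-\ell^{z_i}(\delta\eta_*)\big)\ge0 .
\]
This quantity increases with $\delta$. If $\cN_\delta\le\frac12<\log\frac52$, then $s_{\min}(Y-z_i)\ge\delta\eta_*$ for all $i$.

\begin{lem}\label{lem:weg}
For fixed $t>0$ and $N^\xi\ve\le\delta\le1$, we have $\sup_s\P(\cN_\delta(Y_s)\ge t)\prec\delta^\beta$.
\end{lem}

\begin{proof}
First let $Y=Y_{1/4}$. Fix a small $\xi'>0$, and use Lemma~\ref{lem:stab} with $n=1$ and $u=\ve N^{-4\xi'}$. Let $\Pi$ be the spectral projection of $\widehat{Y^\circ-z}$ on $[-N^{\xi'}\eta_*,N^{\xi'}\eta_*]$. With very high probability there are isometries $U_1,U_2\in\F^{N\times d}$, determined by $Y^\circ$ and with $d\le N^{3\xi'}$, whose complex spans contain the corresponding left and right singular vectors.

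We have $\|(1-\Pi)\mathsf P\|\le N^{-\xi'}+\|\mathsf P-\mathsf P^\circ\|_{\rm HS}=o(1)$ with very high probability. So if $s_{\min}(Y-z)\le\eta_*$, the lowest singular vectors of $Y-z$ are within $o(1)$ of these spans, and
\[
\|U_2^*(Y-z)^{-1}U_1\|\ge\frac1{2s_{\min}(Y-z)} .
\]
By the Schur complement formula, the matrix on the left is $N^{2\xi'}\eta_*^{-1}(g+B)^{-1}$, where $g\in\F^{d\times d}$ is standard Gaussian and $B$ is independent of $g$. The distance from a column of $g+B$ to the span of the others is at most $x$ with probability $O(x^\beta)$. Hence $\P(\|(g+B)^{-1}\|\ge1/x)\lesssim d^2x^\beta$, and
\[
\P(s_{\min}(Y-z)\le\delta\eta_*)\prec\delta^\beta .
\]
If $s_{\min}(Y-z_i)\ge N^{\xi'}\delta\eta_*$ for all $i$, then $\cN_\delta\prec\delta^2+N^{-2\xi'}$ by \eqref{eq:ll}. Since the claim is trivial up to a factor $N^{2\xi'}$ when $\delta\ge N^{-\xi'}$, this proves it for $s=\frac14$.

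For general $s$, put $a_l=\sup_s\P(\cN_\delta(Y_s)\ge2^{-l}t)$. Apply Proposition~\ref{prop:smooth} to a smooth function of $\cN_\delta$ that increases from $0$ to $1$ on $[2^{-l-1}t,2^{-l}t]$. This gives $a_l\prec\delta^\beta+N^{-2\xi}a_{l+1}$, and finitely many iterations finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GFT}]
Let $\psi$ be a smooth cutoff equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. By \eqref{eq:girko} and the discussion after it, it suffices to compare, at $s=0$ and $s=\frac14$, the expectations of
\[
\Theta=\prod_{i=1}^k\ell^{z_i}(0)\,\psi\big(N^{-\xi}\ell^{z_i}(0)\big).
\]
Let $\delta_j=2^{-j}$, and let $j_*$ be the last index with $\delta_{j_*}\ge N^\xi\ve$. Decompose
\[
\Theta=\Theta\,\psi(\cN_1)+\sum_{j=1}^{j_*}\Theta\big(\psi(\cN_{\delta_j})-\psi(\cN_{\delta_{j-1}})\big)+\Theta\big(1-\psi(\cN_{\delta_{j_*}})\big).
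\]
By Lemma~\ref{lem:weg}, the last term has expectation $\tO(\ve^\beta)$ in both ensembles.

The $j$-th summand is supported where $\cN_{\delta_j}\le\frac12$ and $\cN_{\delta_{j-1}}\ge\frac14$. After division by $N^{k\xi}$, it satisfies the hypotheses of Proposition~\ref{prop:smooth} with $\delta=\delta_j$, and its support has probability $O_\prec(\delta_j^\beta)$. The first term is covered in the same way with $\delta=1$. The total difference is therefore
\[
\tO\Big(\ve^\beta+\frac1N\sum_{j=0}^{j_*}\delta_j^{\beta-2}\Big)=\tO(N^{-\beta/2}).
\]
Since $\xi$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
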